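\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{explanation}[equation]{Explanation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Op}{\mathcal{O}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\GCat}{G\mathsf{Cat}}
\newcommand{\GTop}{G\mathsf{Top}}
\newcommand{\GSp}{G\mathsf{Sp}}
\newcommand{\Lin}{\mathsf{Lin}}
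\newcommand{\Mlax}{\mathsf{Mult}_{\mathsf{lax}}(\mathcal{O})}
\newcommand{\Mps}{\mathsf{Mult}_{\mathsf{ps}}(\mathcal{O})}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\parhead}[1]{\smallskip\noindent\emph{#1.}}
\newcommand{\outline}{\smallskip\noindent\textbf{Section outline.} }

\title[Multifunctorial Equivariant $K$-Theory]{Multifunctorial Equivariant Algebraic $K$-Theory via the Eckmann--Hilton Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does equivariant algebraic $K$-theory preserve multiplicative structures?
Yau showed that it does. For a compact Lie group $G$ and a 1-connected pseudo-commutative $G$-categorical operad $\Op$, he constructed an enriched multifunctor from $\Op$-pseudoalgebras to orthogonal $G$-spectra.
We give a short proof of this theorem, for the same multifunctor and under the same hypotheses.

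An Eckmann--Hilton argument shows that every such operad is levelwise a translation category.
Consequently, $\Op$-pseudoalgebras embed fully faithfully into ordinary multicategories with a $G$-action.
There $J$-theory is substitution of multilinear maps, so its multifunctoriality and its equivariance are formal.
One formula on multimorphisms then gives the passage to $G$-spectra.
\end{abstract}

\maketitle

\section*{Introduction}

A multiplicative structure on a genuine symmetric monoidal $G$-category ought to induce one of the same kind on its $K$-theory $G$-spectrum.
Yau \cite{Yau} proved this by constructing an enriched multifunctor
\[
K_G^{\Op}\colon \Mlax \longrightarrow \GSp
\]
from $\Op$-pseudoalgebras and lax multilinear morphisms to orthogonal $G$-spectra.
Here $G$ is a compact Lie group and $\Op$ is a \emph{$T_\infty$-operad}, that is, a pseudo-commutative operad in $G$-categories with $\Op(0)$ and $\Op(1)$ terminal.
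His proof takes up a monograph.
We give a short one (Theorem~\ref{main}), based on the observation that the hypothesis on $\Op$ is much more rigid than it looks.

\subsection*{Literature Review}

\parhead{Nonequivariant $K$-theory}
Segal \cite{Seg} built the $K$-theory spectrum of a permutative category from systems of objects indexed by the subsets of a finite set.
Elmendorf and Mandell \cite{EM06} made $K$-theory a multifunctor by using tuples of finite sets.
In \cite{EM09} they showed that their construction depends only on the underlying based multicategory, and that it is representable as a functor of that multicategory.
Johnson and Yau \cite{JY} develop this description in terms of partition multicategories.

\parhead{Equivariant $K$-theory}
Additive machines for finite groups are due to Shimakawa \cite{Shi} and to Guillou and May \cite{GM}.
Guillou, May, Merling, and Osorno \cite{GMMO23} constructed a multiplicative machine, which does not preserve the symmetric group actions.
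Yau's machine preserves them.
It uses systems with a gluing morphism for every object of every category $\Op(r)$, and the required coherence diagrams are verified one by one.
A different approach, through pseudofunctors on finite pointed sets, is announced in \cite{LMRZZ}, where the nonequivariant starting point is worked out.
We know of no proof of Yau's theorem other than the original.

\subsection*{Main Results}

We factor $K_G^{\Op}$ as
\[
\Mlax \xrightarrow{\,U\,} G\Lin \xrightarrow{\,J\,} \Gc_*\GCat
\xrightarrow{\,B_*\,} \Gc_*\GTop \xrightarrow{\,K_G\,} \GSp ,
\]
where $\Lin$ consists of multicategories with a zero object, in a suitable sense, and multilinear maps between them.

\parhead{The first step: $U$}
Restricting the pseudo-commutativity isomorphism to the diagonal of an $n\times n$ array shows that there is exactly one morphism between any two objects of $\Op(n)$ (Theorem~\ref{rigid}).
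So all the $n$-fold sums in a pseudoalgebra $\A$ represent the same $n$-ary operations, and these form an ordinary multicategory $U\A$.
The axioms of a lax multilinear morphism say precisely that it is a multilinear map of these multicategories (Theorem~\ref{embed}).

\parhead{The second step: $J$}
A system in $\A$ is a multilinear map from partition multicategories to $U\A$, and $J$ sends a multilinear map $F$ to postcomposition with $F$.
The multifunctor axioms for $J$ are then the multicategory axioms for $\Lin$ (Theorem~\ref{Jthm}).
Neither $\Op$ nor $G$ appears in this argument.

\parhead{The last steps: $B_*$ and $K_G$}
We define both on multimorphisms, which avoids computing with the coends and coequalizers that define smash products.

\parhead{Relation to earlier work}
The theorem and the multifunctors $JU$, $B_*$, and $K_G$ are Yau's.
No result of \cite{Yau} is used.
Underlying multicategories, multilinear maps, and the representability of $J$ are ideas of Elmendorf and Mandell \cite{EM09}, whose paper is the closest precursor of our method.
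The interchange law goes back to Boardman and Vogt \cite{BV}.
Our universal operations are in the manner of Hermida \cite{Her}, and Lemma~\ref{unit} has a counterpart in the treatment of modules over a partition multicategory in \cite{JY}.
We prove everything we need from this circle of ideas, and we do not need a tensor product of multicategories.

A levelwise translation operad is known to be pseudo-commutative \cite{CG,GMMO23}, and Rubin \cite{Rub} describes algebras over certain such operads as symmetric monoidal categories with norms.
Theorem~\ref{rigid} is the converse for 1-connected operads.
We have not found it in the literature, although its proof adapts the classical argument of Eckmann and Hilton \cite{EH}; see \cite{SY} for an $\infty$-operadic form of that argument.
Theorem~\ref{rigid} and the resulting embedding $U$ are what make the short proof possible.

\subsection*{Section Summaries}

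Section~\ref{s:op} recalls the input data and proves the rigidity of $T_\infty$-operads.
Section~\ref{s:lin} constructs $\Lin$.
Sections~\ref{s:U} and \ref{s:J} construct $U$ and $J$, and identify $JU$ with Yau's $J$-theory.
Section~\ref{s:K} treats $B_*$ and $K_G$, and Section~\ref{s:main} assembles the theorem.

\subsection*{Conventions}

Multicategories are symmetric, and multifunctors preserve the symmetric group actions.
A tuple $(a_1,\dots,a_n)$ is written $\ang{a_j}$.
When the two sides of an equation list the same labelled inputs in different orders, we omit the permutation that matches the labels.
Spaces are compactly generated and weak Hausdorff, and $B$ is the classifying space functor, which preserves finite products.
As in \cite{Yau}, a $G$-action on a category or a space is an action of the underlying group by automorphisms; see Remark~\ref{cont} for joint continuity.
Hom objects consist of maps that need not be equivariant, with $G$ acting by conjugation.

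\section{Pseudo-Commutative Operads and Their Pseudoalgebras}\label{s:op}

\outline
Definition~\ref{Tinf} and Theorem~\ref{rigid} concern the operad.
Definitions~\ref{psalg} and \ref{klax} recall the domain of $K_G^{\Op}$.

\subsection*{$T_\infty$-Operads}

\begin{definition}\label{Tinf}
Let $(\Op,\gamma)$ be an operad in small $G$-categories with $\Op(0)=\{*\}$ and $\Op(1)=\{1\}$ terminal.
For $x\in\Op(m)$ and $y\in\Op(n)$, put
\[
x\circledast y=\gamma(x;y,\dots,y)\in\Op(mn).
\]
Its inputs are the pairs $(p,q)$ with $1\le p\le m$ and $1\le q\le n$, in lexicographic order.
Let $\tau$ be the transpose permutation, which puts the inputs of $y\circledast x$ in this order.
We call $\Op$ a \emph{$T_\infty$-operad} if it has a pseudo-commutative structure \cite{HP,CG,GMMO23}.
This consists of $G$-natural isomorphisms
\[
c_{x,y}\colon x\circledast y\longrightarrow (y\circledast x)\tau,
\qquad (x,y)\in\Op(m)\times\Op(n),
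\]
subject to four coherence axioms \cite[Section 1.2]{Yau}, none of which we use.
\end{definition}

Fix a $T_\infty$-operad $\Op$ for the rest of the paper.

\begin{theorem}\label{rigid}
Between any two objects of $\Op(n)$ there is exactly one morphism.
Moreover, either every $\Op(n)$ is nonempty, or $\Op(n)$ is empty for all $n\ge2$.
\end{theorem}

\begin{proof}
Let $n\geq 1$. Put $\epsilon_{pq}=1\in\Op(1)$ for $p=q$, and $\epsilon_{pq}=*\in\Op(0)$ for $p\ne q$.
Define a functor
\[
D\colon\Op(n^2)\longrightarrow\Op(n),\qquad D(z)=\gamma(z;\ang{\epsilon_{pq}}).
\]
Each $\gamma(y;\ang{\epsilon_{pq}}_q)$ lies in the terminal category $\Op(1)$.
Hence, on both objects and morphisms of $\Op(n)\times\Op(n)$,
\[
D(x\circledast y)=\gamma\big(x;\ang{\gamma(y;\ang{\epsilon_{pq}}_q)}_p\big)=\gamma(x;1,\dots,1)=x.
\]
The array $\epsilon$ is symmetric and $\tau$ fixes its diagonal pointwise.
So the equivariance of $\gamma$ gives $D(z\tau)=D(z)$, and therefore $D((y\circledast x)\tau)=y$.

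Thus $d_{x,y}=D(c_{x,y})\colon x\to y$ is an isomorphism, natural in $x$ and $y$.
For any morphism $h\colon x\to y$, naturality in the first variable gives $d_{y,y}\circ h=d_{x,y}$.
So $d_{y,y}^{-1}\circ d_{x,y}$ is the only morphism from $x$ to $y$.

If $\Op(n)$ is nonempty for some $n\ge2$, composing with $*$ gives an object of $\Op(2)$.
Its iterated composites have every arity $\geq 2$.
\end{proof}

\subsection*{Pseudoalgebras and Lax Morphisms}

The next two definitions are those of \cite[Section 1.5 and Chapter 2]{Yau}, written as equations.
They originate in \cite{CG,GMMO20,GMMO23}.

\begin{definition}\label{psalg}
An \emph{$\Op$-pseudoalgebra} is a small $G$-category $\A$ with $G$-functors $\Op(n)\times\A^n\to\A$, written $(x,\ang{a_j})\mapsto x\ang{a_j}$, and $G$-natural isomorphisms
\[
\varphi\colon x\ang{x_j\ang{a_{ji}}_i}_j\longrightarrow \gamma(x;\ang{x_j})\ang{a_{ji}}_{j,i}.
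\]
The basepoint is $0=*\ang{}$, and $\varphi=1_0$ when $x=*$.
The axioms are as follows.
\begin{enumerate}
\item[(P1)] $(x\sigma)\ang{a_{\sigma(j)}}=x\ang{a_j}$ and $1\ang{a}=a$, on objects and morphisms.
\item[(P2)] $\varphi$ is unchanged if a permutation acts simultaneously on $x$ and its arguments, or on some $x_j$ and its arguments.
\item[(P3)] $\varphi$ is an identity if $x=1$, if all $x_j$ are $1$, or if one $x_j$ is $*$ and the others are $1$.
\item[(P4)] $\varphi\circ\varphi=\varphi\circ x\ang{\varphi}$ as morphisms out of $x\ang{x_j\ang{x_{ji}\ang{a_{jil}}}}$.
\end{enumerate}
\end{definition}

\begin{definition}\label{klax}
For $k\ge1$, a \emph{$k$-lax morphism} $(f,\lambda)\colon\ang{\A_i}\to\C$ of pseudoalgebras is a functor $f\colon\prod_{i=1}^k\A_i\to\C$ together with morphisms
\[
\lambda^i_x\colon x\ang{f(a_j)}\longrightarrow f(x\ang{a_j}),\qquad x\in\Op(n),\ a_j\in\A_i .
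\]
The variables of $f$ other than the $i$-th are held fixed and are not displayed.
The morphism $\lambda^i_x$ is natural in $x$, in the $a_j$, and in the undisplayed variables, and the following axioms hold.
\begin{enumerate}
\item[(L1)] $\lambda^i_*$ and $\lambda^i_1$ are identities. In particular, $f(0)=0$.
\item[(L2)] $\lambda^i_{x\sigma}$ at $\ang{a_{\sigma(j)}}$ equals $\lambda^i_x$ at $\ang{a_j}$.
\item[(L3)] $f(\varphi)\circ\lambda^i_x\circ x\ang{\lambda^i_{x_j}}=\lambda^i_z\circ\varphi$, where $z=\gamma(x;\ang{x_j})$.
\item[(L4)] For $i<l$, $a_p\in\A_i$, and $b_q\in\A_l$, the equality
\[
\lambda^i_x\circ x\ang{\lambda^l_y}\circ\varphi^{-1}
=\lambda^l_y\circ y\ang{\lambda^i_x}\circ\varphi^{-1}\circ c_{x,y}\ang{f(a_p,b_q)}
\]
holds between morphisms $(x\circledast y)\ang{f(a_p,b_q)}\to f(x\ang{a_p},y\ang{b_q})$.
\end{enumerate}
It is a \emph{pseudomorphism} if every $\lambda^i_x$ is invertible.
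A \emph{transformation} $(f,\lambda)\to(f',\lambda')$ is a natural transformation $\theta\colon f\to f'$ with
$\theta\circ\lambda^i_x=\lambda'^{\,i}_x\circ x\ang{\theta}$.

These form the category $\Mlax(\ang{\A_i};\C)$; for $k=0$ this category is $\C$.
An element $g\in G$ acts by conjugation, so the constraint of $gfg^{-1}$ at $(x,a)$ is $g\lambda_{g^{-1}x,\,g^{-1}a}$.
Units are identity functors with identity constraints, and permutations relabel the variables.
The composite of $f$ with $\ang{h_i}$ is $f\circ\prod h_i$, with constraint $f(\lambda^{h_i}_x)\circ\lambda^f_x$ in a variable of $h_i$.
Transformations compose horizontally.
Restricting to pseudomorphisms defines $\Mps$.
\end{definition}

We do not assume that these data form $\GCat$-multicategories; this is proved below.

\section{The $\Cat$-Multicategory of Multicategories with Zero}\label{s:lin}

\outline
Lemma~\ref{Linlem} constructs $\Lin$.
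Lemma~\ref{zero} controls basepoints, and Lemma~\ref{unit} shows that the partition multicategory of a one-element set is a unit.

\begin{convention}\label{arity}
We call the multimorphisms of a small multicategory its \emph{operations}.
If $\Op(n)$ is empty for $n\ge2$, then throughout Sections~\ref{s:lin}--\ref{s:J} only operations of arity $0$ and $1$ are allowed, and every statement about operations refers to these arities.
The number of variables of a multilinear map is not restricted.
The proofs are the same in both cases of Theorem~\ref{rigid}.
\end{convention}

\begin{definition}
A \emph{multicategory with zero} is a small multicategory $\M$ with an object $0$ and a nullary operation $e\colon\ang{}\to0$ such that composition with $e$ is always a bijection
\[
\M(a_1,\dots,0,\dots,a_n;b)\longrightarrow\M(a_1,\dots,a_n;b).
\]
Thus, for an operation $\alpha$ and any insertion of zeros into its list of inputs, there is a unique operation that returns $\alpha$ when $e$ is composed into the inserted zeros.
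We call it a \emph{padding} of $\alpha$.
The $n$-ary padding of $e$ is denoted $z_n$.
\end{definition}

We have $z_0=e$ and $z_1=1_0$, and any composite of $z$'s is again a $z_n$.
A multifunctor that preserves $e$ preserves paddings.

\begin{definition}
A \emph{$k$-linear map} $F\colon\ang{\M_i}\to\N$ of multicategories with zero is a function $\prod_{i=1}^k\operatorname{Ob}\M_i\to\operatorname{Ob}\N$ with the following structure.
For each $i$ and each choice of objects in the other variables, it is extended to a multifunctor $\M_i\to\N$ that preserves $e$.
Operations $\alpha\colon\ang{a_p}\to a$ and $\beta\colon\ang{b_q}\to b$ in two different variables are required to \emph{interchange}:
\begin{equation}\label{inter}
F(\alpha,b)\circ\ang{F(a_p,\beta)}_p=F(a,\beta)\circ\ang{F(\alpha,b_q)}_q .
\end{equation}
A \emph{transformation} $\theta\colon F\to F'$ is a family of unary operations $\theta_a\colon F(a)\to F'(a)$ with
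\begin{equation}\label{trans}
\theta\circ F(\alpha)=F'(\alpha)\circ\ang{\theta}
\end{equation}
for every operation $\alpha$ in every variable.
These form a category $\Lin(\ang{\M_i};\N)$.
For $k=0$, it is the underlying category of $\N$.
Its basepoint is the \emph{zero map}, which sends all objects to $0$ and all $n$-ary operations to $z_n$.
\end{definition}

By the unary cases of \eqref{inter} and \eqref{trans}, $F$ restricts to a functor on the product of the underlying categories, and $\theta$ is a natural transformation.

\begin{lemma}\label{Linlem}
Substitution and relabelling of variables make $\Lin$ a $\Cat$-multicategory.
\end{lemma}

\begin{proof}
In each variable, $F\circ\ang{H_i}$ is a composite of two multifunctors that preserve $e$.
For two variables of the same $H_i$, apply $F$ to \eqref{inter} for $H_i$.
For variables of $H_i$ and $H_l$ with $i\ne l$, use \eqref{inter} for $F$ and the operations $H_i(\alpha)$ and $H_l(\beta)$.
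So $F\circ\ang{H_i}$ is multilinear.

Transformations are composed as natural transformations.
A horizontal composite is a vertical composite of whiskerings, so it suffices to check \eqref{trans} for these.
For $\theta\circ\ang{H_i}$, it is \eqref{trans} for $\theta$ at $H_i(\alpha)$.
Now consider $F(H_1,\dots,\theta_i,\dots,H_k)$.
If $\alpha$ is in a variable of $H_i$, apply $F$ to \eqref{trans} for $\theta_i$.
If $\alpha$ is in a variable of another $H_l$, interchange $H_l(\alpha)$ with a component of $\theta_i$.

The multicategory axioms hold because they hold for substitution of functions and of natural transformations.
\end{proof}

\begin{lemma}\label{zero}
Fix one variable of a multilinear map $F$ at $0$.
Then $F$ sends every object to $0$ and every $n$-ary operation in another variable to $z_n$.
The corresponding components of any transformation are $1_0$.
\end{lemma}

\begin{proof}
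The first claim holds because $F$ preserves $e$.
Taking $\beta=e$ in \eqref{inter} gives $F(\alpha,0)\circ\ang{e}=e$, so $F(\alpha,0)=z_n$.
Taking $\alpha=e$ in \eqref{trans} gives $\theta\circ e=e$, so $\theta=1_0$.
\end{proof}

\begin{definition}
Let $\mathbf n$ be the set $\{0,\dots,n\}$, pointed at $0$.
The \emph{partition multicategory} $\Pa\mathbf n$ has the subsets of $\{1,\dots,n\}$ as objects.
It has one operation $\ang{t_i}\to s$ if $s$ is the disjoint union of the $t_i$, and none otherwise.
Its zero is $\emptyset$.
For a pointed function $\psi\colon\mathbf m\to\mathbf n$, taking preimages gives a 1-linear map $\psi^*\colon\Pa\mathbf n\to\Pa\mathbf m$, contravariantly functorial in $\psi$.
\end{definition}

\begin{lemma}\label{unit}
For $k\geq 0$, fixing the last variable at $\{1\}$ is an isomorphism of categories
\[
\Lin(\M_1,\dots,\M_k,\Pa\mathbf 1;\N)\longrightarrow\Lin(\M_1,\dots,\M_k;\N).
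\]
\end{lemma}

\begin{proof}
An extension $\widetilde F$ of $F$ is forced.
It is $F$ at $\{1\}$, and it is the zero map at $\emptyset$ by Lemma~\ref{zero}.
Every operation $\beta$ of $\Pa\mathbf 1$ is a padding of $e$ or of the identity of $\{1\}$.
So $\widetilde F(a,\beta)$ must be the corresponding padding of $e$ or of $1_{F(a)}$.

We check that these formulas define a multilinear map.
Two operations with the same inputs are equal as soon as they agree after composing with $e$ at the inputs that come from $\emptyset$.
This shows that $\widetilde F(a,-)$ preserves composition and permutations.
Interchange among the first $k$ variables holds for $F$ and for the zero map.
Let $\alpha$ be an operation in one of the first $k$ variables, and let $\beta$ be an operation of $\Pa\mathbf 1$.
After composing with $e$ as above, both sides of \eqref{inter} become $F(\alpha)$ if the target of $\beta$ is $\{1\}$, and $e$ if the target is $\emptyset$.

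A transformation $\theta$ must be extended by $1_0$ at $\emptyset$, again by Lemma~\ref{zero}.
Then \eqref{trans} is clear in the first $k$ variables.
For $\beta$, both of its sides are the same padding of $\theta_a$ or of $e$.
\end{proof}

\begin{definition}\label{Gobj}
For a $\Cat$-multicategory $\mathbf M$, let $G\mathbf M$ have as objects the objects of $\mathbf M$ equipped with an action of $G$ by unary 1-cells.
Its multimorphism categories are those of $\mathbf M$, with the action $g\cdot F=g\circ F\circ\ang{g^{-1}}$.
\end{definition}

Conjugation fixes units and commutes with permutations.
It commutes with composition because the inner factors $g^{-1}g$ cancel.
So $G\mathbf M$ is a $\GCat$-multicategory.
A $\Cat$-multifunctor preserves the composites that define conjugation, so it induces a $\GCat$-multifunctor on $G$-objects.

\section{From Operadic Pseudoalgebras to Multicategories}\label{s:U}

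\outline
Definition~\ref{UA} and Lemma~\ref{UAlem} construct $U$ on objects.
Theorem~\ref{embed} identifies lax morphisms with multilinear maps.

\begin{definition}\label{UA}
For a pseudoalgebra $\A$, let $U\A$ have the objects of $\A$.
An operation $\ang{a_j}\to b$ of arity $n$ is a class $[x,u]$, with $x\in\Op(n)$ and $u\colon x\ang{a_j}\to b$, under the relation
\[
[x',u]=[x,u\circ h\ang{a_j}]\qquad\text{for } h\colon x\to x'.
\]
The identities are $[1,1_a]$, and $e=[*,1_0]$.
Set $[x,u]\sigma=[x\sigma,u]$ and $g[x,u]=[gx,gu]$.
Composition is
\begin{equation}\label{comp}
[x,u]\circ\ang{[x_j,u_j]}=\big[\gamma(x;\ang{x_j}),\ u\circ x\ang{u_j}\circ\varphi^{-1}\big].
\end{equation}
\end{definition}

By Theorem~\ref{rigid}, an $n$-ary operation has \emph{exactly one representative for each} $x\in\Op(n)$.

\begin{lemma}\label{UAlem}
$U\A$ is an object of $G\Lin$ with underlying category $\A$.
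\end{lemma}

\begin{proof}
Composition is well defined because $\varphi$ is natural in $x$ and the $x_j$.
It is unital by (P1) and (P3), and compatible with permutations by (P1) and (P2).
For a threefold composite, naturality of $\varphi$ puts the two bracketings in the forms
\[
u\circ x\ang{u_j\circ x_j\ang{u_{ji}}}\circ(\varphi\circ\varphi)^{-1}
\quad\text{and}\quad
u\circ x\ang{u_j\circ x_j\ang{u_{ji}}}\circ(\varphi\circ x\ang{\varphi})^{-1}.
\]
These agree by (P4).
By (P3), composing with $e$ at one input sends $[x,u]$ to $[\gamma(x;1,\dots,*,\dots,1),u]$, which is a bijection by uniqueness of representatives.
The underlying category is $\A$ because $\Op(1)$ is terminal.
All the structure used is $G$-equivariant.
\end{proof}

\begin{explanation}[Universal operations]\label{eta}
Write $\eta_x=[x,1]\colon\ang{a_j}\to x\ang{a_j}$.
For a given $x\in\Op(n)$, every $n$-ary operation is $u\circ\eta_x$ for a unique morphism $u$ of $\A$.
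So $\eta_x$ can be cancelled from the right of an equation.
By definition,
\begin{equation}\label{rel}
\eta_{x'}=h\ang{a_j}\circ\eta_x\ \ (h\colon x\to x'),\qquad
\eta_x\sigma=\eta_{x\sigma},\qquad \eta_1=1,\qquad \eta_*=e.
\end{equation}
The formula for composition with $e$ in the proof above shows that paddings of $e$ and of identities are the operations $[x,1_0]$ and $[x,1_a]$.
\end{explanation}

\begin{theorem}\label{embed}
The formula
\begin{equation}\label{dict}
F(u\circ\eta_x)=f(u)\circ\lambda^i_x\circ\eta_x
\qquad\text{(in the $i$-th variable)}
\end{equation}
defines isomorphisms of $G$-categories
\[
\Mlax(\ang{\A_i};\C)\cong\Lin(\ang{U\A_i};U\C)
\]
that preserve units, permutations, and composition.
Hence $\Mlax$ is a $\GCat$-multicategory, and $U\colon\Mlax\to G\Lin$ is a fully faithful $\GCat$-multifunctor.
\end{theorem}

\begin{proof}
For $k=0$, both categories are $\C$. Let $k\ge1$.
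A multilinear map $F$ has an underlying functor $f$, and it satisfies \eqref{dict} for unique morphisms $\lambda^i_x$.
So take a functor $f$ and an arbitrary family $\lambda^i_x$.
We show that \eqref{dict} defines a multilinear map extending $f$ exactly when $(f,\lambda)$ is a $k$-lax morphism.
Each comparison is made by cancelling an $\eta$.

\parhead{Units and permutations}
By \eqref{rel}, the right side of \eqref{dict} is independent of the representative exactly when $\lambda^i_x$ is natural in $x$.
Also by \eqref{rel}, $F$ extends $f$ and preserves $e$ exactly when (L1) holds, and it preserves permutations exactly when (L2) holds.

\parhead{Composition}
Let $\alpha=u\circ\eta_x$, $\alpha_j=u_j\circ\eta_{x_j}$, and $z=\gamma(x;\ang{x_j})$.
By \eqref{comp},
\begin{align*}
F(\alpha)\circ\ang{F(\alpha_j)}
&=f(u)\circ\lambda^i_x\circ x\ang{f(u_j)}\circ x\ang{\lambda^i_{x_j}}\circ\varphi^{-1}\circ\eta_z,\\
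F(\alpha\circ\ang{\alpha_j})
&=f(u)\circ f(x\ang{u_j})\circ f(\varphi)^{-1}\circ\lambda^i_z\circ\eta_z.
\end{align*}
When $u=1$ and all $x_j=1$, their equality is the naturality of $\lambda^i_x$ in the $a_j$.
When $u$ and all $u_j$ are identities, it is (L3).
Conversely, these two properties give the equality in general.

\parhead{Interchange}
If $\alpha$ and a unary operation $u$ both interchange with $\beta$, then so does $u\circ\alpha$: apply \eqref{inter} first to $\alpha$ and then to $u$.
So it suffices to consider unary operations and the $\eta$'s.
Two unary operations interchange because $f$ is a functor.
Interchange of $\eta_x$ with unary operations is the naturality of $\lambda^i_x$ in the undisplayed variables.
For $\eta_x$ in variable $i$ and $\eta_y$ in variable $l>i$, the two sides of \eqref{inter} are
\[
\lambda^i_x\circ x\ang{\lambda^l_y}\circ\varphi^{-1}\circ\eta_{x\circledast y}
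\quad\text{and}\quad
\lambda^l_y\circ y\ang{\lambda^i_x}\circ\varphi^{-1}\circ\eta_{(y\circledast x)\tau}.
\]
Since $\eta_{(y\circledast x)\tau}=c_{x,y}\ang{f(a_p,b_q)}\circ\eta_{x\circledast y}$, their equality is (L4).

\parhead{Transformations}
Condition \eqref{trans} also passes from $u$ and $\alpha$ to $u\circ\alpha$.
For unary operations it is naturality, and for $\eta_x$ it reads $\theta\circ\lambda^i_x=\lambda'^{\,i}_x\circ x\ang{\theta}$.
So we have an isomorphism of categories.

\parhead{Compatibility}
Units and relabellings of variables clearly correspond, and transformations are natural transformations on both sides.
Finally,
\[
F(H_i(\eta_x))=f(\lambda^{h_i}_x)\circ\lambda^f_x\circ\eta_x
\quad\text{and}\quad
gF(g^{-1}\eta_x)=g\lambda_{g^{-1}x,\,g^{-1}a}\circ\eta_x .
\]
These are the composite and the $G$-action of Definition~\ref{klax}.
So those formulas are well defined, and they inherit the $\GCat$-multicategory axioms from $G\Lin$.
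\end{proof}

\section{From Multicategories to $\Gc_*$-Categories}\label{s:J}

\outline
Theorem~\ref{Jthm} shows that $J$ is a multifunctor.
Proposition~\ref{same} identifies $JU$ with Yau's $J$-theory, and Proposition~\ref{strong} gives the strong variant.

\begin{definition}[\cite{EM06}]\label{Gdef}
An object of $\Gc$ is a tuple $\ang{\mathbf n}=(\mathbf n_1,\dots,\mathbf n_q)$ with $q\ge0$.
A morphism $(h,\psi)\colon(\mathbf m_1,\dots,\mathbf m_p)\to\ang{\mathbf n}$ consists of an injection $h\colon\{1,\dots,p\}\to\{1,\dots,q\}$ and pointed functions $\psi_j\colon\mathbf m_{h^{-1}(j)}\to\mathbf n_j$.
Composition is
\[
(h',\psi')\circ(h,\psi)=\big(h'h,\ang{\psi'_l\circ\psi_{h'^{-1}(l)}}_l\big).
\]
Here $\mathbf m_\emptyset=\mathbf 1$, and $\psi_\emptyset$ is the identity of $\mathbf 1$.
Concatenation $\oplus$ makes $\Gc$ permutative.
The assignment $\ang{\mathbf n}\mapsto\wedge\ang{\mathbf n}=\mathbf n_1\wedge\dots\wedge\mathbf n_q$ is a strong symmetric monoidal functor to pointed sets.

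A \emph{$\Gc_*$-category} is a functor $X$ from $\Gc$ to small pointed categories such that $X\ang{\mathbf n}$ is terminal whenever some $n_j=0$.
These are the objects of a $\Cat$-multicategory $\Gc_*\Cat$.
A $k$-ary 1-cell $\ang{X_i}\to Y$ is a natural family of pointed functors
\[
\theta\colon\textstyle\bigwedge_i X_i\ang{\mathbf m^i}\longrightarrow Y\big(\bigoplus_i\ang{\mathbf m^i}\big),
\]
and a 2-cell is a natural family of pointed natural transformations.
A pointed functor or transformation on the smash product is one on the product that is trivial when an argument is the basepoint.
For $k=0$, the multimorphism category is $Y\ang{}$.
Composition is substitution, and
\begin{equation}\label{sym}
(\theta\sigma)\ang{x_{\sigma(i)}}=\chi_*\,\theta\ang{x_i},
\end{equation}
where $\chi\colon\bigoplus_i\ang{\mathbf m^i}\to\bigoplus_i\ang{\mathbf m^{\sigma(i)}}$ is the symmetry.
We write $\Gc_*\GCat$ for $G(\Gc_*\Cat)$.
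\end{definition}

In \cite[Chapter 3]{Yau}, the tuples with an entry $\mathbf 0$ are collapsed to a zero object, and pointed functors on the quotient category are used.
These are the same as $\Gc_*$-categories, and the multimorphisms are the same.

\begin{definition}
For a multicategory with zero $\M$, set
\[
J\M\ang{\mathbf n}=\Lin(\Pa\mathbf n_1,\dots,\Pa\mathbf n_q;\M).
\]
Let $(h,\psi)\colon\ang{\mathbf m}\to\ang{\mathbf n}$ be a morphism of $\Gc$, and let $a$ be an object or morphism of $J\M\ang{\mathbf m}$.
By Lemma~\ref{unit}, there is a unique
\[
E_ha\in\Lin(\ang{\Pa\mathbf m_{h^{-1}(j)}}_j;\M)
\]
that restricts to $a$ when the variables outside the image of $h$ are fixed at $\{1\}$ and the others are relabelled by $h$.
For an object or morphism $F$ of $\Lin(\ang{\M_i};\N)$, define
\[
(h,\psi)_*a=(E_ha)\circ\ang{\psi_j^*}
\qquad\text{and}\qquad
(JF)\ang{a_i}=F\circ\ang{a_i}.
\]
\end{definition}

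\begin{theorem}\label{Jthm}
$J\colon\Lin\to\Gc_*\Cat$ is a $\Cat$-multifunctor.
\end{theorem}

\begin{proof}
\parhead{Functoriality and naturality}
We have $E_{\mathrm{id}}=\mathrm{id}$ and
\begin{gather*}
E_{h'}E_ha=E_{h'h}a,\qquad
E_{h'}\big(b\circ\ang{\psi_j^*}_j\big)=(E_{h'}b)\circ\ang{\psi^*_{h'^{-1}(l)}}_l,\\
E_{\oplus_i h_i}\big(F\circ\ang{a_i}\big)=F\circ\ang{E_{h_i}a_i}.
\end{gather*}
Indeed, in each equation the two sides agree when the inserted variables are fixed at $\{1\}$, so they are equal by Lemma~\ref{unit}.
The first line shows that $J\M$ is a functor on $\Gc$.
The second, with associativity in $\Lin$, shows that $JF$ is natural in each $\ang{\mathbf m^i}$.

\parhead{Basepoints}
The functors $E_h$ and $-\circ\ang{\psi_j^*}$ preserve the zero map.
The only object of $\Pa\mathbf 0$ is its zero, and its only operations are the $z_n$.
So $J\M\ang{\mathbf n}$ is terminal if some $n_j=0$, by Lemma~\ref{zero}.

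Suppose $a_i$ is the zero map.
Then $F\circ\ang{a_l}$ sends operations in the variables of $a_i$ to $z$'s, because $F$ preserves paddings.
By Lemma~\ref{zero}, it does the same in the other variables, and it sends objects to $0$.
So it is the zero map.
If $F$ or the other $a_l$ are replaced by transformations, Lemma~\ref{zero} shows that all components are $1_0$.
Thus $JF$ is defined on the smash product.

\parhead{Axioms}
$J$ preserves units and composition by the unit and associativity laws of $\Lin$.
The map $(F\sigma)\circ\ang{a_{\sigma(i)}}$ is $F\circ\ang{a_i}$ with its blocks of variables permuted, which is $\chi_*(F\circ\ang{a_i})$.
By \eqref{sym}, $J(F\sigma)=(JF)\sigma$.
\end{proof}

Passing to $G$-objects and composing with $U$, we obtain a $\GCat$-multifunctor
\[
J_G^{\Op}=JU\colon\Mlax\longrightarrow\Gc_*\GCat,
\qquad \A\ang{\mathbf n}:=(J_G^{\Op}\A)\ang{\mathbf n}.
\]

\subsection*{Systems}

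We recall Yau's definition \cite[Section 4.1]{Yau}.
For $q\ge1$, an \emph{$\ang{\mathbf n}$-system} in $\A$ has an object $a_s$ for each tuple $s$ of subsets $s_j\subseteq\{1,\dots,n_j\}$.
For each $x\in\Op(r)$ and each partition $s_j=t_1\sqcup\dots\sqcup t_r$ of one entry, it has a \emph{gluing morphism} $\rho_x\colon x\ang{a_{t_i}}\to a_s$, where the other entries of $s$ are not displayed.
The axioms are as follows.
\begin{enumerate}
\item[(S1)] $\rho_1$ is an identity. If an entry of $s$ is empty, then $a_s=0$ and $\rho_x=1_0$.
\item[(S2)] $\rho_{x'}\circ h\ang{a_{t_i}}=\rho_x$ for $h\colon x\to x'$, and $\rho_{x\sigma}$ at $\ang{t_{\sigma(i)}}$ is $\rho_x$ at $\ang{t_i}$.
\item[(S3)] $\rho_x\circ x\ang{\rho_{x_i}}=\rho_{\gamma(x;\ang{x_i})}\circ\varphi$ for a partition followed by a refinement.
\item[(S4)] $\rho_x\circ x\ang{\rho_y}\circ\varphi^{-1}=\rho_y\circ y\ang{\rho_x}\circ\varphi^{-1}\circ c_{x,y}\ang{a}$ for partitions of two different entries.
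\end{enumerate}
A morphism of systems is a family $\theta_s$ with $\theta_s\circ\rho_x=\rho'_x\circ x\ang{\theta_{t_i}}$, such that $\theta_s=1_0$ if an entry of $s$ is empty.
For $q=0$, the category of systems is $\A$.

\begin{proposition}\label{same}
$\A\ang{\mathbf n}$ is the category of $\ang{\mathbf n}$-systems in $\A$, and $J_G^{\Op}$ is Yau's $J$-theory multifunctor.
\end{proposition}

\begin{proof}
A multilinear map $a\in\A\ang{\mathbf n}$ sends the operation $\ang{t_i}\to s_j$ to $\rho_x\circ\eta_x$ for unique morphisms $\rho_x$.
By \eqref{rel}, (S2) says that this is independent of $x$ and compatible with permutations.
By \eqref{comp} and \eqref{rel}, (S3) is preservation of composition and (S4) is interchange.
Axiom (S1) implies preservation of identities and of $e$.
Conversely, multilinearity implies (S1), by Lemma~\ref{zero} and $z_r=[x,1_0]$.
Condition \eqref{trans}, with Lemma~\ref{zero}, gives the morphisms of systems.

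In these terms, $\psi^*$ takes preimages of subsets.
The functor $E_h$ relabels the entries, takes the value $0$ when an inserted entry is empty, and has identity gluing morphisms in the inserted entries (Explanation~\ref{eta}).
The group acts by $(ga)_s=ga_s$ and $(g\rho)_x=g\rho_{g^{-1}x}$.
By \eqref{dict}, $J_G^{\Op}(f,\lambda)$ sends systems $\ang{a_i}$ to the system with objects $f\ang{a_{i,s^i}}$ and gluing morphisms $f(\rho_x)\circ\lambda^i_x$.
Transformations are applied componentwise, and in arity $0$ we have the identity $\A=\A\ang{}$.
These are the defining formulas of \cite[Sections 4.1--4.7]{Yau}.
\end{proof}

\subsection*{The Strong Variant}

Call an operation $[x,u]$ \emph{strong} if $u$ is invertible.
This does not depend on $x$, since $\Op(n)$ is a groupoid.
Let $\A^{\sg}\ang{\mathbf n}\subseteq\A\ang{\mathbf n}$ be the full subcategory of multilinear maps that send all operations to strong ones.
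These are the systems with invertible gluing morphisms.

\begin{proposition}\label{strong}
$\Mps$ is a sub-$\GCat$-multicategory of $\Mlax$.
The formulas for $J_G^{\Op}$ restrict to a $\GCat$-multifunctor $J_G^{\Op,\sg}\colon\Mps\to\Gc_*\GCat$ that sends $\A$ to $\A^{\sg}\ang{-}$.
\end{proposition}

\begin{proof}
By \eqref{dict}, pseudomorphisms are exactly the multilinear maps that preserve strong operations.
This property holds for identities and is stable under substitution, relabelling, and conjugation.

The subcategories $\A^{\sg}\ang{\mathbf n}$ are preserved by $G$, by precomposition with $\psi^*$, and by postcomposition with pseudomorphisms.
Paddings of $e$ and of identities are strong by Explanation~\ref{eta}.
So these subcategories contain the zero map, and they are preserved by $E_h$, by the formulas in the proof of Lemma~\ref{unit}.
\end{proof}

\section{From $\Gc_*$-Categories to Orthogonal $G$-Spectra}\label{s:K}

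\outline
After recalling the two topological multicategories, we construct $B_*$ in Lemma~\ref{Blem} and $K_G$ in Lemma~\ref{Klem}.
Proposition~\ref{mon} shows that both are symmetric monoidal.

\begin{definition}
The $\GTop$-multicategory $\Gc_*\GTop$ is defined as in Definition~\ref{Gdef}, with pointed $G$-spaces in place of pointed categories.
Its $k$-ary multimorphisms are natural families of pointed maps.
They are topologized as a subspace of the product of the mapping spaces, and $G$ acts on them by conjugation.
\end{definition}

\begin{definition}[\cite{MM}]
Let $V$ and $W$ range over the finite-dimensional $G$-inner product spaces that embed in a fixed complete $G$-universe.
An \emph{orthogonal $G$-spectrum} $E$ has pointed $G$-spaces $E(V)$.
All linear isometric isomorphisms $f$ act on them continuously and functorially, with $(gfg^{-1})_*=gf_*g^{-1}$.
It also has natural, associative, and unital $G$-maps $E(V)\wedge S^W\to E(V\oplus W)$, written $(y,w)\mapsto y\cdot w$.

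A $k$-ary multimorphism $\ang{E_i}\to E$ in $\GSp$ is a family of pointed maps
\[
\Phi\colon\textstyle\bigwedge_iE_i(V_i)\longrightarrow E\big(\bigoplus_iV_i\big),
\]
natural for linear isometric isomorphisms, such that
\[
\Phi(\dots,y_i\cdot w,\dots)=\chi_*\big(\Phi(\dots,y_i,\dots)\cdot w\big).
\]
Here $\chi$ moves the summand $W$ next to $V_i$.
For $k=0$, it is a point of $E(0)$.
The topology, the $G$-action, composition, and the permutation formula \eqref{sym} are as before.
\end{definition}

\begin{explanation}[Monoidal structures]\label{rep}
Each of $\Gc_*\GCat$, $\Gc_*\GTop$, and $\GSp$ is a symmetric monoidal enriched category.
In each case, the hom object from the $k$-fold product of $\ang{X_i}$ to $Y$ is the multimorphism object described above.
For the first two, this is the universal property of pointed Day convolution, whose unit is $\ang{\mathbf n}\mapsto\wedge\ang{\mathbf n}$; see \cite{Day} and \cite[Part III, Chapters 3--4]{JY}.
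For $\GSp$, it is the universal property of the smash product, whose unit is the sphere spectrum; see \cite{MMSS} and \cite[Section II.3]{MM}.
We use nothing else about these products.
\end{explanation}

From now on, $\GCat$-multicategories and $\GCat$-multifunctors are regarded as $\GTop$-enriched by applying $B$ to multimorphism categories.

\begin{lemma}\label{Blem}
Applying $B$ levelwise defines a $\GTop$-multifunctor $B_*\colon\Gc_*\GCat\to\Gc_*\GTop$.
\end{lemma}

\begin{proof}
The evaluation functors
\[
\mathrm{ev}\colon\Gc_*\GCat(\ang{X_i};Y)\times\textstyle\prod_iX_i\ang{\mathbf m^i}\longrightarrow Y\big(\bigoplus_i\ang{\mathbf m^i}\big)
\]
are equivariant, natural in the $\ang{\mathbf m^i}$, and trivial when the coordinate in some $X_i$ is the basepoint.
Since $B$ preserves finite products, the maps $B(\mathrm{ev})$ have the same three properties.
Their adjoints therefore form a $G$-map
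\[
B\,\Gc_*\GCat(\ang{X_i};Y)\longrightarrow\Gc_*\GTop(\ang{BX_i};BY).
\]
On both sides, the multicategory structure is determined by the identities
\begin{gather*}
\mathrm{ev}(1,x)=x,\qquad
\mathrm{ev}(\theta\sigma,\ang{x_{\sigma(i)}})=\chi_*\mathrm{ev}(\theta,\ang{x_i}),\\
\mathrm{ev}(\theta\circ\ang{\theta_i},\ang{x_{ij}})=\mathrm{ev}\big(\theta,\ang{\mathrm{ev}(\theta_i,\ang{x_{ij}}_j)}_i\big).
\end{gather*}
A product-preserving functor preserves these identities.
\end{proof}

\begin{definition}\label{Kdef}
For $X\in\Gc_*\GTop$, set
\[
(K_GX)(V)=\int^{\ang{\mathbf n}\in\Gc}\Top_*(\wedge\ang{\mathbf n},S^V)\wedge X\ang{\mathbf n}.
\]
Its points are classes $[t,x]$, subject to $[t,\omega_*x]=[t\circ\wedge\omega,x]$ for morphisms $\omega$ of $\Gc$.
The structure maps are
\[
g[t,x]=[gt,gx],\qquad f_*[t,x]=[ft,x],\qquad [t,x]\cdot w=[t\wedge w,x].
\]
For a multimorphism $\theta\colon\ang{X_i}\to Y$, set
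\begin{equation}\label{Kform}
(K_G\theta)\ang{[t_i,x_i]}=\big[\,t_1\wedge\dots\wedge t_k,\ \theta\ang{x_i}\,\big].
\end{equation}
Here we identify $\bigwedge_i\big({\wedge}\ang{\mathbf m^i}\big)$ with $\wedge\big(\bigoplus_i\ang{\mathbf m^i}\big)$, and $\bigwedge_iS^{V_i}$ with $S^{\oplus_iV_i}$.
For $k=0$, the empty smash product is the identity of $S^0$.
\end{definition}

\begin{lemma}\label{Klem}
$K_G\colon\Gc_*\GTop\to\GSp$ is a $\GTop$-multifunctor.
\end{lemma}

\begin{proof}
\parhead{Well defined}
All four formulas respect the coend relation.
For \eqref{Kform}, this uses the naturality of $\theta$ and the monoidality of $\wedge$.
Smash products preserve colimits in each variable, so the formulas define jointly continuous maps; in \eqref{Kform}, this includes the variable $\theta$.
Isometries and sphere coordinates act only on the maps $t$.
So the axioms of an orthogonal $G$-spectrum for $K_GX$, and those of a multimorphism for $K_G\theta$, follow from the same identities for the spheres $S^V$.

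\parhead{Equivariance}
For $g\in G$,
\[
g\,(K_G\theta)\ang{g^{-1}[t_i,x_i]}
=\big[\textstyle\bigwedge_it_i,\ g\theta\ang{g^{-1}x_i}\big]
=K_G(g\cdot\theta)\ang{[t_i,x_i]}.
\]

\parhead{Axioms}
Formula \eqref{Kform} preserves units, and it preserves composition because the smash product is associative.
For permutations, the coend relation and the symmetry of $\wedge$ give
\[
\big[\textstyle\bigwedge_it_{\sigma(i)},\ \chi_*\theta\ang{x_i}\big]
=\big[(\textstyle\bigwedge_it_{\sigma(i)})\circ\wedge\chi,\ \theta\ang{x_i}\big]
=\chi_*\big[\textstyle\bigwedge_it_i,\ \theta\ang{x_i}\big].
\]
By \eqref{sym}, this says $K_G(\theta\sigma)=(K_G\theta)\sigma$.
\end{proof}

\begin{proposition}\label{mon}
$B_*$ and $K_G$ are induced by symmetric monoidal $\GTop$-functors, and the unit constraint of $K_G$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $L$ be either multifunctor.
By Explanation~\ref{rep}, the identity of a $k$-fold product is a $G$-fixed $k$-ary multimorphism $\iota_k$.
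Regard $L(\iota_2)$ and $L(\iota_0)$ as morphisms out of a binary product and out of the unit, and take them as the monoidal and unit constraints.
Write $\mathsf a$, $\mathsf l$, $\mathsf r$, and $\mathsf b$ for the associator, the unitors, and the braiding in the domain.
The required naturality and coherence axioms are the images under $L$ of
\begin{gather*}
(\theta\otimes\theta')\circ\iota_2=\iota_2\circ(\theta,\theta'),\qquad
\mathsf a\circ\iota_2\circ(\iota_2,1)=\iota_2\circ(1,\iota_2),\\
\mathsf l\circ\iota_2\circ(\iota_0,1)=1=\mathsf r\circ\iota_2\circ(1,\iota_0),\qquad
\mathsf b\circ\iota_2=\iota_2\cdot(1\,2).
\end{gather*}
Every multimorphism is a unary one composed with some $\iota_k$, and $\iota_k$ is a composite of $\iota_2$'s for $k\ge2$.
So this monoidal functor induces $L$.

Let $I\ang{\mathbf n}=\wedge\ang{\mathbf n}$ be the unit of $\Gc_*\GTop$.
The unit constraint $S^V\to(K_GI)(V)$ sends $v$ to $[v,1]$, a class at the empty tuple.
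Every $d\in\wedge\ang{\mathbf n}$ is $\omega_*1$ for some $\omega\colon\ang{}\to\ang{\mathbf n}$, so $[t,d]=[t(d),1]$.
Hence $[t,d]\mapsto t(d)$ is a continuous inverse.
\end{proof}

The objects of Definition~\ref{Kdef}, and the constraints read off from \eqref{Kform} for $\iota_0$ and $\iota_2$, are those of \cite[Chapter 7]{Yau}.

\section{Multifunctorial Equivariant $K$-Theory}\label{s:main}

\outline
Theorem~\ref{main} is Yau's main theorem, with its strong variant.
Corollary~\ref{pres} is the preservation of algebraic structures.

\begin{theorem}\label{main}
Let $G$ be a compact Lie group and $\Op$ a $T_\infty$-operad.
\begin{enumerate}
\item $\Mlax$ and $\Mps$ are $\GCat$-multicategories.
The constructions $J_G^{\Op}$ and $J_G^{\Op,\sg}$ are $\GCat$-multifunctors from them to $\Gc_*\GCat$.
\item $B_*$ is a symmetric monoidal $\GTop$-functor, and $K_G$ is a unital symmetric monoidal $\GTop$-functor.
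\item The composites
\[
K_G^{\Op}=K_GB_*J_G^{\Op}\colon\Mlax\to\GSp,\qquad
K_G^{\Op,\sg}=K_GB_*J_G^{\Op,\sg}\colon\Mps\to\GSp
\]
are $\GTop$-multifunctors. On objects,
\[
(K_G^{\Op}\A)(V)=\int^{\ang{\mathbf n}\in\Gc}\Top_*(\wedge\ang{\mathbf n},S^V)\wedge B\big(\A\ang{\mathbf n}\big),
\]
where $\A\ang{\mathbf n}$ is the $G$-category of $\ang{\mathbf n}$-systems.
The same formula with $\A^{\sg}\ang{\mathbf n}$ gives $K_G^{\Op,\sg}\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorems~\ref{embed} and \ref{Jthm}, Definition~\ref{Gobj}, and Proposition~\ref{strong}.
Part (2) is Proposition~\ref{mon}.
For part (3), compose the multifunctors of part (1) with those of Lemmas~\ref{Blem} and \ref{Klem}.
The description on objects follows from Proposition~\ref{same}.
\end{proof}

\begin{remark}\label{cont}
Suppose $G$ acts continuously on the discrete categories $\Op(n)$ and $\A$, that is, through the finite group $\pi_0G$.
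Then it acts on each $\A\ang{\mathbf n}$ through $\pi_0G$.
So $(K_G^{\Op}\A)(V)$ is a colimit of spaces with jointly continuous $G$-actions, and its action is jointly continuous.
\end{remark}

\begin{remark}
Yau also constructs the multicategory of pseudoalgebras when $\Op(1)$ is not terminal.
That case is not part of his $K$-theory theorem, and we do not treat it.
\end{remark}

\subsection*{Preservation of Algebraic Structures}

An algebra over an enriched multicategory $\mathcal Q$ is an enriched multifunctor out of $\mathcal Q$.
Composing multifunctors gives the following.

\begin{corollary}\label{pres}
Let $\mathcal Q$ be a multicategory enriched in $\GCat$ or $\GTop$.
Then $K_G^{\Op}$ and $K_G^{\Op,\sg}$ send $\mathcal Q$-algebras to $\mathcal Q$-algebras in $\GSp$, where $\mathcal Q$ is replaced by $B\mathcal Q$ in the categorical case.
For finite $G$, this includes algebras over equivariant $E_\infty$-operads and $N_\infty$-operads.
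\end{corollary}

\begin{example}
Let $\mathcal P(n)=E\Sigma_n$ be the Barratt--Eccles operad, and let $\mathcal P_G(n)=\Cat(EG,E\Sigma_n)$, where $E$ denotes the translation category.
Both are $T_\infty$-operads, and $\mathcal P_G$-pseudoalgebras are the genuine symmetric monoidal $G$-categories \cite{GMMO20}.
For finite $G$, Corollary~\ref{pres} turns equivariant $E_\infty$-algebras of these into equivariant $E_\infty$-algebras of orthogonal $G$-spectra.

The proof gives one more fact.
Restricting a $\mathcal P_G$-pseudoalgebra $\A$ along the inclusion of constant functors $\mathcal P\to\mathcal P_G$ does not change $U\A$, because every operation has a unique representative at each $x\in\mathcal P(n)$.
Hence $K_G^{\mathcal P_G}\A\cong K_G^{\mathcal P}\A$ as orthogonal $G$-spectra.
\end{example}

\end{document}
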